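\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Construction}[Theorem]{Construction}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\Sph}{\operatorname{Sph}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Proof}{{\sl Proof.}\quad}
\newcommand{\QED}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Unique wedge decompositions of finite complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

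\begin{abstract}
A finite complex can be a wedge of indecomposable spaces in several different ways, and wedge summands need not cancel. Uniqueness after localization is classical for co-H-spaces and for rational spaces with positive weights. We prove it for all simply connected finite complexes, localized at a prime or rationalized. Integrally, we show that any summand can be cancelled at the cost of adding spheres, and at no cost if no sphere splits off its rationalization. We also show that a rational space is a wedge exactly when the augmentation ideal of its cochain algebra, or of the Koszul dual algebra, decomposes as a module.
\end{abstract}

\maketitle

\section{Introduction}

The Krull--Schmidt theorem says that a module of finite length is a sum of indecomposable modules in only one way. The same question can be asked about wedges of finite complexes, and there the answer is negative. Freyd \cite{Fr} and Hilton \cite{Hi} found complexes $X$ and $Y$ with
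\[
X\vee S^n\simeq Y\vee S^n,\qquad X\not\simeq Y.
\]
In stable homotopy theory this failure is well understood \cite{Fr}. It disappears after localization at a prime, and spheres are the only summands responsible for it.

\medskip

\noindent
{\it Wedge decompositions in the unstable setting.}
Self-maps of a general space cannot be added, and a retract need not be a wedge summand. The known uniqueness theorems make up for this by a hypothesis on the space. Wilkerson \cite{Wi} proved $p$-local uniqueness under a co-H-space hypothesis, which forces the rationalization to be a wedge of spheres. Gray \cite{Gr} and Huang--Wu \cite{HW} treated co-H-spaces of finite type. Douglas and Renner \cite{DR} proved rational uniqueness for spaces with positive weights. To our knowledge, it has remained open whether these hypotheses are needed.

We show that they are not (Theorem~\ref{local} gives a more precise form).

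\begin{Theorem}
\label{intro1}
Let $X$ be the localization at a prime, or the rationalization, of a simply connected finite complex. Then $X$ is homotopy equivalent to a finite wedge of indecomposable spaces, and these are unique up to order and homotopy equivalence.
\end{Theorem}

\begin{Corollary}
\label{introgenus}
Let $X,Y,A$ be simply connected finite complexes. Suppose that $X\vee A\simeq Y\vee A$, or that $X^{\vee n}\simeq Y^{\vee n}$ for some $n\ge1$. Then $X$ and $Y$ have the same genus, that is, $X_{(p)}\simeq Y_{(p)}$ for every prime $p$.
\end{Corollary}

The next theorem involves no localization (see Theorems~\ref{local} and~\ref{stable}). It shows that, also unstably, cancellation fails only because of spheres.

\begin{Theorem}
\label{intro2}
Let $X,Y,A$ be simply connected finite complexes with $X\vee A\simeq Y\vee A$.
\begin{enumerate}
\item There is a finite wedge of spheres $S$ such that $X\vee S\simeq Y\vee S$.
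\item If no rational sphere is a wedge summand of $A_{\QQ}$, then $X\simeq Y$. Moreover, the decomposition of such an $A$ into indecomposable spaces is unique.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Part (2) applies when $A$ is a simply connected closed manifold which is not a rational homology sphere. Indeed, $H^*(A;\QQ)$ has one-dimensional socle, so $A_{\QQ}$ is not a nontrivial wedge. The examples of Freyd and Hilton show that the hypothesis in (2) cannot be omitted.
\end{Remark}

Finally, we reduce the recognition of rational wedges to a linear problem (see Section~\ref{RS}).

\begin{Theorem}
\label{intro3}
For a simply connected finite complex $X$, the following are equivalent.
\begin{enumerate}
\item $X_{\QQ}$ is a wedge of two noncontractible spaces.
\item The augmentation ideal of $C^*(X;\QQ)$ is a sum of two nonzero objects in the derived category of $C^*(X;\QQ)$.
\item The augmentation ideal of $C_*(\Omega X;\QQ)$ is a sum of two nonzero objects in the derived category of $C_*(\Omega X;\QQ)$.
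\end{enumerate}
\end{Theorem}

Our substitute for the endomorphism ring is the set of endomorphisms $f$ of the homology of $X$ such that $(f,1-f)$ is induced by a map $X\to X\vee X$. These play the part of Fitting's normal endomorphisms of a group. They are closed under products and under $f\mapsto1-f$. The main point is that eigenvalues of $f$ other than $0$ and $1$ can occur only on a rational wedge of spheres, so that $f$ can be turned into an idempotent after spheres are added to $X$. Splitting a space by powers of a self-map and their telescopes goes back to \cite{Fr} and \cite{Wi}. Our exchange argument follows the one for modules with local endomorphism rings (cf.\ \cite{Wa}). Theorem~\ref{intro3} is analogous to the detection of free products of groups by augmentation ideals (cf.\ \cite{Co}). Its proof uses the Poincar\'e--Birkhoff--Witt projection to pass from associative algebras to Lie algebras, an idea taken from \cite{CPRW}.

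\vspace{3mm}

Section~\ref{Pre} collects conventions and standard facts.
Section~\ref{PE} introduces pinch endomorphisms and states the splitting theorem on which the rest depends.
Section~\ref{LS} contains the exchange lemma and the precise forms of Theorems~\ref{intro1} and~\ref{intro2}.
These are proved in Section~\ref{Pf}.
Section~\ref{RS} deduces Theorem~\ref{intro3} from a statement about Lie algebras, which is proved in Appendix~\ref{app}.

\section{Preliminaries}
\label{Pre}

Throughout, $R$ is a subring of $\QQ$.

\subsection{}
{\it Conventions and notation.}
Spaces are pointed and have the homotopy type of CW complexes. For localization we refer to \cite{HMR}, and for rational homotopy theory to \cite{FHT}.

\begin{itemize}
\item $H(X)$: the total reduced integral homology of $X$. Homomorphisms between homology groups preserve degrees. A map and its effect on homology are denoted by the same letter, and we identify $H(X\vee Y)$ with $H(X)\oplus H(Y)$.

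\item $\CCC_R$: the class of simply connected spaces $X$ such that $H(X)$ is a finitely generated $R$-module. These are the $R$-localizations of simply connected finite complexes. The class is closed under finite wedges, retracts and mapping cones. By Whitehead's theorem, a homology isomorphism in $\CCC_R$ is a homotopy equivalence.

\item A space in $\CCC_R$ is {\it indecomposable} if it is not contractible and is not equivalent to a wedge of two noncontractible spaces. Since $H(X)$ is finitely generated, every $X\in\CCC_R$ is a finite wedge of indecomposable spaces.

\item $\Sph(X)\subset H(X)$: the image of the Hurewicz homomorphism. It is an $R$-submodule, and $\Sph(X\vee Y)=\Sph(X)\oplus\Sph(Y)$.

\item A {\it sphere wedge} is a finite, possibly empty, wedge of $R$-local spheres $S^n_R$ with $n\ge2$.
\end{itemize}

\subsection{}
\label{facts}
We use three standard facts.

\begin{enumerate}
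\item[(F1)] Let $X\in\CCC_R$, and let $Y_0\to Y_1\to\cdots$ be a sequence of simply connected $R$-local spaces. Every map from $X$ to the mapping telescope factors, up to homotopy, through some $Y_n$. Indeed, $X$ is the localization of a finite complex $K$, and $[X,Y]=[K,Y]$ for $R$-local $Y$.

\item[(F2)] A co-H-space in $\CCC_{\QQ}$ is a wedge of rational spheres \cite{Be}.

\item[(F3)] The homotopy fiber of the projection $X\vee T\to X$ is $(\Omega X)_+\wedge T$, naturally in $X$.
\end{enumerate}

\subsection{Sphere wedges}
Let $S$ be a sphere wedge. A homomorphism $\sigma:H(S)\to H(X)$ is induced by a map if and only if its image lies in $\Sph(X)$. We then call $\sigma$ {\it spherical}.

\begin{Definition}
For $X\in\CCC_R$, let $\ell(X)$ be the number of summands in a decomposition of
\[
H(X)_{\mathrm{tors}}\oplus H(X)/\Sph(X)
\]
into indecomposable $R$-modules.
\end{Definition}

We have $\ell(X\vee Y)=\ell(X)+\ell(Y)$. Moreover, $\ell(X)=0$ if and only if $X$ is a sphere wedge, since a basis of $H(X)$ consisting of spherical classes gives a homology isomorphism from a sphere wedge to $X$.

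\section{Pinch endomorphisms}
\label{PE}

The goal of this section is to state Theorem~\ref{split}. All spaces are in $\CCC_R$.

\begin{Definition}
An endomorphism $f$ of $H(X)$ is a {\it pinch endomorphism} if some map $\psi_f:X\to X\vee X$ induces $x\mapsto(fx,x-fx)$. We write $P(X)$ for the set of pinch endomorphisms.
\end{Definition}

The set $P(X)$ contains $0$ and $1$, and each of its elements is induced by a self-map of $X$. When $W\simeq X\vee X'$, we write $\iota:X\to W$ and $\pi:W\to X$ for the inclusion and the projection.

\begin{Lemma}
\label{pinch}
\begin{enumerate}
\item If $f,g\in P(X)$, then $1-f$ and $gf$ lie in $P(X)$.
\item Let $W\simeq X\vee X'$. If $f\in P(X)$, then $f\oplus0\in P(W)$. If $f\in P(W)$, then $\pi f\iota\in P(X)$.
\item If $e\in P(X)$ is idempotent, there is an equivalence $X\simeq X_1\vee X_0$ under which $H(X_1)=\im e$ and $H(X_0)=\ker e$.
\end{enumerate}
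\end{Lemma}

\Proof
(1) For $1-f$, interchange the two copies of $X$. The map $(\psi_g\vee1)\psi_f$ induces $(gf,(1-g)f,1-f)$, and folding the last two copies of $X$ gives $(gf,1-gf)$.

(2) For the first claim, use $\psi_f$ on $X$ and send $X'$ to the second copy of $W$. For the second, use $(\pi\vee\pi)\psi_f\iota$.

(3) Let $X_1$ and $X_0$ be the telescopes of the self-maps $\pr_1\psi_e$ and $\pr_2\psi_e$, and let $q_i:X\to X_i$ be the canonical maps. Then $q_1$ maps $\im e$ isomorphically onto $H(X_1)$, and $q_0$ maps $\ker e$ isomorphically onto $H(X_0)$. Hence $(q_1\vee q_0)\psi_e$ is the required equivalence.
\QED

Pinch endomorphisms cannot be added to one another, but they can be corrected along spheres. The following is a homological version of the cocyclic maps of \cite{Va}.

\begin{Definition}
Let $S$ be a sphere wedge. A homomorphism $\tau:H(X)\to H(S)$ is {\it coactive} if some map $c_\tau:X\to X\vee S$ induces $x\mapsto(x,\tau x)$. We write $\sss(X)$ for the set of all composites
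\[
H(X)\stackrel{\tau}{\longrightarrow}H(S)\stackrel{\sigma}{\longrightarrow}H(X)
\]
in which $S$ is a sphere wedge, $\tau$ is coactive and $\sigma$ is spherical.
\end{Definition}

\begin{Lemma}
\label{coact}
\begin{enumerate}
\item If $\tau$ is coactive, so is $\rho\tau$ for any homomorphism $\rho:H(S)\to H(S')$ with $S'$ a sphere wedge.
\item $\sss(X)$ is closed under sums, and $P(X)+\sss(X)\subset P(X)$.
\item Let $W\simeq X\vee X'$. If $\tau$ is coactive on $X$, then $\tau\pi$ is coactive on $W$. If $s\in\sss(W)$, then $\pi s\iota\in\sss(X)$.
\item If $X$ is a sphere wedge in (3), then $\pi$ is coactive and $\iota\pi\in\sss(W)$.
\end{enumerate}
\end{Lemma}

\Proof
(1) The homomorphism $\rho$ is induced by a map, and we take $(1\vee\rho)c_\tau$.

(2) If $\tau$ and $\tau'$ are coactive, then $(c_\tau\vee1)c_{\tau'}$ shows that $(\tau,\tau')$ is coactive. Hence $\sigma\tau+\sigma'\tau'\in\sss(X)$. For $f\in P(X)$, compose $c_\tau$ with a map $X\vee S\to X\vee X$ which is $\psi_f$ on $X$ and induces $(\sigma,-\sigma)$ on $S$. The composite induces $(f+\sigma\tau,1-f-\sigma\tau)$.

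(3) The first claim follows from $c_\tau\vee1_{X'}$. If $s=\sigma\tau\in\sss(W)$, then $\pi\sigma$ is spherical, and $\tau\iota$ is coactive by means of $(\pi\vee1)c_\tau\iota$.

(4) The identity of a sphere wedge is coactive by means of its comultiplication. Now apply (3).
\QED

\begin{Definition}
An element $f\in P(X)$ is {\it stably invertible} if $1-f\,v(f)\in\sss(X)$ for some polynomial $v\in R[t]$.
\end{Definition}

The next theorem takes the place of Fitting's lemma.

\begin{Theorem}
\label{split}
Let $X\in\CCC_R$ and $f\in P(X)$. There are a sphere wedge $S$ and an equivalence
\[
X\vee S\simeq X_1\vee X_0
\]
with the following properties.
\begin{enumerate}
\item $S_{\QQ}$ is a wedge summand of $X_{\QQ}$.
\item If $X_0$ (resp.\ $X_1$) is a sphere wedge, then $f$ (resp.\ $1-f$) is stably invertible.
\item If $S$ and $X_0$ (resp.\ $S$ and $X_1$) are contractible, then $f$ (resp.\ $1-f$) is invertible.
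\end{enumerate}
\end{Theorem}

\section{Local spaces and cancellation results}
\label{LS}

We now give the precise forms of Theorems~\ref{intro1} and~\ref{intro2}. We begin with the formal part of the Krull--Schmidt argument.

\subsection{The exchange lemma}

\begin{Construction}
\label{component}
Suppose given two decompositions
\[
A\vee X\simeq W\simeq Z\vee Z'
\]
in $\CCC_R$. Inclusions and projections give maps $b:A\to Z$ and $a:Z\to A$. Put $f_Z=ab$, and define $f_{Z'}$ in the same way. Then $f_Z+f_{Z'}=1$, and $f_Z\in P(A)$ by Lemma~\ref{pinch} (2).
\end{Construction}

\begin{Lemma}
\label{exchange}
If $f_Z$ is invertible, there is a space $Z''\in\CCC_R$ such that $Z\simeq A\vee Z''$ and $X\simeq Z''\vee Z'$.
\end{Lemma}

\Proof
The homomorphism $b$ is injective, and $H(Z)=\im b\oplus\ker a$. Let $Z''$ be the mapping cone of $b$, so that $H(Z'')=H(Z)/\im b$. Consider
\[
Z\longrightarrow W\simeq A\vee X\longrightarrow A\vee Z\longrightarrow A\vee Z'',
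\]
where the second arrow is the identity on $A$ and is $X\to W\to Z$ on $X$. The map to $A\vee Z$ induces $(a,1-ba)$. Hence the whole composite induces $z\mapsto(az,\ z\bmod\im b)$. It is therefore an equivalence, and it identifies $H(Z'')$ with $\ker a$.

The projection $H(W)\to H(Z)$ has kernel $H(Z')$ and maps $H(A)$ isomorphically onto $\im b$. Thus $H(W)=H(A)\oplus\ker a\oplus H(Z')$. It follows that $Z''\vee Z'\to W\to X$ is a homology isomorphism.
\QED

\begin{Definition}
A noncontractible space $A\in\CCC_R$ is {\it wedge-local} if, for every $f\in P(A)$, one of $f$ and $1-f$ is invertible.
\end{Definition}

\begin{Proposition}
\label{formal}
Let $A,A_1,\ldots,A_m$ be wedge-local, and let all spaces lie in $\CCC_R$.
\begin{enumerate}
\item If $A\vee X\simeq Z\vee Z'$, then, after possibly interchanging $Z$ and $Z'$, there is a space $Z''$ with $Z\simeq A\vee Z''$ and $X\simeq Z''\vee Z'$.
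\item If $A\vee X\simeq A\vee Y$, then $X\simeq Y$.
\item If $A_1\vee\cdots\vee A_m\simeq B_1\vee\cdots\vee B_n$ with each $B_j$ indecomposable, then $m=n$ and $A_i\simeq B_i$ after reordering.
\end{enumerate}
\end{Proposition}

\Proof
(1) One of $f_Z$ and $f_{Z'}$ is invertible, so Lemma~\ref{exchange} applies.

(2) By (1) there are two cases. If $Y\simeq A\vee Z''$ and $X\simeq Z''\vee A$, we are done. If $A\simeq A\vee Z''$ and $X\simeq Z''\vee Y$, then $H(Z'')=0$ because $H(A)$ is finitely generated, and again $X\simeq Y$.

(3) Repeated use of (1) shows that $A_1$ is a wedge summand of some $B_j$. Hence $A_1\simeq B_j$. Cancel it by (2) and use induction on $m$.
\QED

\subsection{}

\begin{Theorem}
\label{local}
An indecomposable space $A\in\CCC_R$ is wedge-local in each of the following cases:
\begin{enumerate}
\item $R=\ZZ_{(p)}$ or $R=\QQ$;
\item $R$ is arbitrary, and no rational sphere is a wedge summand of $A_{\QQ}$.
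\end{enumerate}
\end{Theorem}

\begin{Theorem}
\label{stable}
Let $X,Y,A\in\CCC_R$ satisfy $X\vee A\simeq Y\vee A$. Then $X\vee S\simeq Y\vee S$ for some sphere wedge $S$.
\end{Theorem}

\section{Proofs of cancellation results}
\label{Pf}

We first prove Theorem~\ref{split}, which needs two lemmas. Fix $X\in\CCC_R$ and $f\in P(X)$. Choose $n\ge1$ so large that $g=(f-f^2)^n$ gives a Fitting decomposition
\[
H(X)\otimes\QQ=H'\oplus H'',\qquad H'=\im(g\otimes\QQ),\quad H''=\ker(g\otimes\QQ).
\]
Both summands are stable under $f$, and $f$, $1-f$ and $g$ are invertible on $H'$. By Lemma~\ref{pinch} (1) we have $g\in P(X)$.

\begin{Lemma}
\label{rationalsplit}
There is an equivalence $X_{\QQ}\simeq T\vee C$, with $T$ a wedge of rational spheres, under which $H(T)=H'$ and $H(C)=H''$.
\end{Lemma}

\Proof
We use the same names for $\psi_f$, $\psi_g$ and their rationalizations. Let $T\in\CCC_{\QQ}$ be the telescope of the self-map $\gamma=\pr_1\psi_g$ of $X_{\QQ}$. The map from any stage $X_{\QQ}$ to $T$ is surjective on homology with kernel $H''$. Let $q$ be the map from the initial stage.

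By (F1) the identity of $T$ factors through some stage, by a map $j':T\to X_{\QQ}$. Then $j'$ maps $H(T)$ isomorphically onto a complement of $H''$. Hence $j=\gamma j'$ maps $H(T)$ isomorphically onto $H'$.

The components of $(q\vee q)\psi_fj:T\to T\vee T$ induce $qfj$ and $q(1-f)j$, so both are equivalences. Composing with the wedge of their inverses gives a comultiplication on $T$. By (F2), $T$ is a wedge of rational spheres.

Let $r:X_{\QQ}\to C$ be the map to the mapping cone of $j$. The map $(q\vee r)\psi_g$ induces $(qg,r(1-g))$. This sends $H'$ isomorphically onto $H(T)$ and $H''$ isomorphically onto $H(C)$.
\QED

\begin{Lemma}
\label{lift}
Let $S$ be a sphere wedge with $S_{\QQ}\simeq T$. Let $\tau:H(X)\to H(S)$ be a homomorphism whose rationalization vanishes on $H''$. Then some positive integer multiple of $\tau$ is coactive.
\end{Lemma}

\Proof
Lemma~\ref{rationalsplit} and the comultiplication of $T$ give a map $c_0:X_{\QQ}\to X_{\QQ}\vee T$. Its first component is homotopic to the identity, and its second component is surjective on homology with kernel $H''$. Consider the square
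\[
\xymatrix{
X\vee T \ar[r] \ar[d] & X_{\QQ}\vee T \ar[d] \\
X \ar[r] & X_{\QQ}.
}
\]
By (F3) the map of vertical homotopy fibers is $(\Omega X)_+\wedge T\to(\Omega X_{\QQ})_+\wedge T$. These spaces are simply connected, and the map is a homology isomorphism because $T$ is rational. So the square is a homotopy pullback. Therefore the composite of $X\to X_{\QQ}$ with $c_0$ lifts to a map $c_1:X\to X\vee T$ whose first component is homotopic to the identity.

Write $T$ as the telescope of $S\to S\to\cdots$, where the $i$-th map has degree $i$ on each sphere. Then $X\vee T$ is a telescope of copies of $X\vee S$. By (F1), $c_1$ factors through one of them. This gives a coactive $\tau_1:H(X)\to H(S)$ whose rationalization is surjective with kernel $H''$.

Rationally, $\tau$ factors through $\tau_1$. Since $H(S)$ is finitely generated and torsion-free, some positive multiple of $\tau$ equals $\rho\tau_1$ for an endomorphism $\rho$ of $H(S)$. It is coactive by Lemma~\ref{coact} (1).
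\QED

{\it Proof of Theorem~\ref{split}.}
Let $S$ be as in Lemma~\ref{lift}, so that (1) holds. By Lemma~\ref{rationalsplit} we have $H'\subset\Sph(X)\otimes\QQ$. Choose $m\ge1$ which annihilates the torsion of $H(X)$ and satisfies
\[
\Gamma:=mgH(X)\subset\Sph(X).
\]
The graded module $\Gamma$ is free and stable under $f$, and $\Gamma\otimes\QQ=H'$. We identify $H(S)$ with $\Gamma$. The inclusion $\sigma:\Gamma\to H(X)$ is then spherical. By Lemma~\ref{lift} there is a positive multiple $M$ of $m$ such that $Mg:H(X)\to\Gamma$ is coactive.

Put $h=1-(1-f^n)^n\in P(X)$. In the commutative ring $R[f]$, the element $h$ is divisible by $f^n$, and $1-h$ is divisible by $(1-f)^n$. Hence $h^i-h\in gR[f]$ for all $i\ge1$. The group $gR[f]/MgR[f]$ is finite, since it is a finitely generated $R$-module killed by $M$. So the powers of $h$ take only finitely many values modulo $MgR[f]$, and one of these values is idempotent. We obtain a power $e=h^N\in P(X)$, with $N\ge1$, and a polynomial $w$ such that
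\[
e-e^2=w(f)\,Mg .
\]

Let $\tau:H(X)\to\Gamma$ be $e-e^2$, regarded as a map to $\Gamma$. It is coactive by Lemma~\ref{coact} (1). The maps $\sigma$ and $\tau$ commute with $e$, and both $\sigma\tau$ and $\tau\sigma$ are given by $e-e^2$. It follows that the endomorphism
\[
E=\begin{pmatrix} e & \sigma\\ \tau & 1-e\end{pmatrix}
\]
of $H(X\vee S)=H(X)\oplus\Gamma$ satisfies $E^2=E$.

The difference $E-(e\oplus0)$ is the sum of $(x,y)\mapsto(0,\tau x)$ and $(x,y)\mapsto(\sigma y,y-ey)$. Both lie in $\sss(X\vee S)$ by Lemma~\ref{coact} (3) and (4). Hence $E\in P(X\vee S)$. By Lemma~\ref{pinch} (3) we get $X\vee S\simeq X_1\vee X_0$ with $H(X_1)=\im E$ and $H(X_0)=\ker E$.

Note that $e\in fR[f]$ and $1-e\in(1-f)R[f]$. If $X_0$ is a sphere wedge, then $1-E\in\sss(X\vee S)$ by Lemma~\ref{coact} (4). So $1-e\in\sss(X)$ by Lemma~\ref{coact} (3), and $f$ is stably invertible. In the same way, if $X_1$ is a sphere wedge, then $e\in\sss(X)$ and $1-f$ is stably invertible. This proves (2). Under the assumptions of (3) we have $e=1$ (resp.\ $e=0$), so $f$ (resp.\ $1-f$) is invertible.
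\QED

{\it Proof of Theorem~\ref{local}.}
Let $f\in P(A)$, and take $A\vee S\simeq A_1\vee A_0$ from Theorem~\ref{split}.

In case (2), $S$ is contractible. Since $A$ is indecomposable, one of $A_0$ and $A_1$ is contractible, and Theorem~\ref{split} (3) applies.

In case (1) the ring $R$ is local, so every sphere $S^n_R$ is wedge-local. We may therefore assume that $A$ is not a sphere. Apply Proposition~\ref{formal} (1) to the spheres of $S$ one at a time. This gives
\[
A_1\simeq S_1\vee A_1',\qquad A_0\simeq S_0\vee A_0',\qquad A\simeq A_1'\vee A_0'
\]
with $S_1$ and $S_0$ sphere wedges. One of $A_1'$ and $A_0'$ is contractible. By Theorem~\ref{split} (2), one of $f$ and $1-f$ is stably invertible. It remains to show that $1-\sigma\tau$ is invertible for every $\sigma\tau\in\sss(A)$.

Suppose that some entry of the matrix $\tau\sigma$ is a unit. Then there are a map $\sigma':S^n_R\to A$ and a coactive $\tau':H(A)\to H(S^n_R)$ such that $\tau'\sigma'$ is invertible. Let $C$ be the mapping cone of $\sigma'$. The composite of $c_{\tau'}$ with $A\vee S^n_R\to C\vee S^n_R$ is a homology isomorphism. This is impossible, because $A$ is indecomposable and is not a sphere. Hence all entries of $\tau\sigma$ lie in the maximal ideal of $R$. So $1-\tau\sigma$ is invertible, and $1+\sigma(1-\tau\sigma)^{-1}\tau$ is an inverse of $1-\sigma\tau$.
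\QED

For Theorem~\ref{stable} we extend the exchange lemma to stably invertible endomorphisms.

\begin{Lemma}
\label{unit}
If $f\in P(A)$ is stably invertible, there are a sphere wedge $S$ and an element $s\in\sss(A\vee S)$ such that $(f\oplus0)+s$ is invertible.
\end{Lemma}

\Proof
Write $1-f\,v(f)=\sigma\tau$, where $\tau:H(A)\to H(S)$ is coactive and $\sigma$ is spherical. Define
\[
i:H(A)\to H(A\vee S),\quad x\mapsto(fx,\tau x),\qquad
r:H(A\vee S)\to H(A),\quad (x,y)\mapsto v(f)x+\sigma y.
\]
Then $ri=1$, so $H(A)\oplus H(S)=\im i\oplus\ker r$. By the structure theorem for finitely generated $R$-modules, there is a graded isomorphism $\sigma':H(S)\to\ker r$.

The module $\ker r$ is the image of $1-ir$, and the first component of $(1-ir)(x,y)$ is $\sigma\tau x-f\sigma y$. This lies in $\Sph(A)$, because $f$ is induced by a map. Hence $\sigma'$ is spherical. The automorphism $(x,y)\mapsto ix+\sigma'y$ differs from $f\oplus0$ by $(x,y)\mapsto(0,\tau x)+\sigma'y$, which lies in $\sss(A\vee S)$ by Lemma~\ref{coact}.
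\QED

\begin{Lemma}
\label{stableexchange}
In Construction~\ref{component}, suppose that $f_Z$ is stably invertible. Then there are sphere wedges $S,S'$ and a space $Z''\in\CCC_R$ such that
\[
Z\vee S'\simeq A\vee S\vee Z'',\qquad X\vee S'\vee S'\simeq Z''\vee Z'\vee S\vee S'.
\]
\end{Lemma}

\Proof
Take $S$ and $s$ from Lemma~\ref{unit}, and put $B=A\vee S$. Write $s=\sigma\tau$, where $\tau:H(B)\to H(S')$ is coactive and $\sigma$ is spherical. There are self-equivalences $\alpha_1,\alpha_2$ of $B\vee S'\vee S'$ which induce
\[
\alpha_1(x,y_1,y_2)=(x,\ y_1+\tau x,\ y_2+\tau x),\qquad
\alpha_2(x,y_1,y_2)=(x+\sigma y_1-\sigma y_2,\ y_1,\ y_2).
\]
Here $\alpha_1$ is $(c_\tau\vee1)c_\tau$ on $B$ and the inclusion on the spheres, while $\alpha_2$ exists because $\sigma$ is spherical. Put $\alpha=\alpha_2^{-1}\alpha_1$. Then
\[
\alpha(x,0,0)=(x,\tau x,\tau x),\qquad \pr_B\,\alpha^{-1}(x,y_1,y_2)=x+\sigma y_1-\sigma y_2.
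\]

Now decompose $W\vee S\vee S'\vee S'$ in two ways:
\[
B\vee(X\vee S'\vee S')\simeq W\vee S\vee S'\vee S'\simeq(Z\vee S')\vee(Z'\vee S\vee S').
\]
The left equivalence is $\alpha\vee1_X$ followed by the evident one. The right equivalence is the evident one, with the first copy of $S'$ placed next to $Z$. By the formulas above, Construction~\ref{component} gives
\[
f_{Z\vee S'}=(f_Z\oplus0)+\sigma\tau .
\]
This is invertible, so Lemma~\ref{exchange} gives the result.
\QED

{\it Proof of Theorem~\ref{stable}.}
We use induction on $\ell(A)$. If $\ell(A)=0$, then $A$ is itself a sphere wedge. In general, let $f=f_Y\in P(A)$ be the endomorphism attached to $A\vee X\simeq Y\vee A$. Take $A\vee S_0\simeq A_1\vee A_0$ from Theorem~\ref{split}.

Suppose that neither $A_1$ nor $A_0$ is a sphere wedge. Then $\ell(A_1)$ and $\ell(A_0)$ are smaller than $\ell(A)$, and $X\vee A_1\vee A_0\simeq Y\vee A_1\vee A_0$. We conclude by applying the induction hypothesis to $A_0$ and then to $A_1$.

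Otherwise $f$ or $1-f$ is stably invertible. In the first case, Lemma~\ref{stableexchange} with $(Z,Z')=(Y,A)$ gives
\[
X\vee S'\vee S'\simeq(A\vee S\vee Z'')\vee S'\simeq Y\vee S'\vee S'.
\]
In the second case we take $(Z,Z')=(A,Y)$ and obtain $A\vee S'\simeq A\vee S\vee Z''$. Hence $\ell(Z'')=0$, so $Z''$ is a sphere wedge. Comparing ranks gives $S\vee Z''\simeq S'$. Again $X\vee S'\vee S'\simeq Y\vee S'\vee S'$.
\QED

{\it Proof of Theorem~\ref{intro1}, Corollary~\ref{introgenus} and Theorem~\ref{intro2}.}
Theorem~\ref{intro1} follows from Theorem~\ref{local} (1) and Proposition~\ref{formal} (3). It says that the homotopy types in $\CCC_{\ZZ_{(p)}}$ form a free commutative monoid under the wedge. Since localization preserves wedges of simply connected spaces, Corollary~\ref{introgenus} follows.

Theorem~\ref{intro2} (1) is Theorem~\ref{stable} for $R=\ZZ$. In part (2), every indecomposable summand of $A$ is wedge-local by Theorem~\ref{local} (2), so Proposition~\ref{formal} (2) and (3) apply.
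\QED

\section{Rational spaces}
\label{RS}

In this section we prove Theorem~\ref{intro3}. Let $(\LL(V),d)$ be the minimal Quillen model of $X$. Here $V$ is finite-dimensional and concentrated in positive degrees. The enveloping algebra $U=(T(V),d)$ is quasi-isomorphic to $C_*(\Omega X;\QQ)$, and free products of Quillen models correspond to wedges \cite[Sections 24 and 26]{FHT}. The augmentation ideal $I=U\otimes V$ of $U$ is a minimal semifree left $U$-module.

\vspace{2mm}

{\it Proof of Theorem~\ref{intro3}.}
Put $B=C^*(X;\QQ)$, with augmentation ideal $\overline{B}$. If $X_{\QQ}\simeq X_1\vee X_2$, then $\overline{B}$ is equivalent to the sum of the $B$-modules of reduced cochains of $X_1$ and $X_2$. Thus (1) implies (2).

Since $X$ is simply connected, the Koszul dual $\RHom_B(\QQ,\QQ)$ is equivalent to $C_*(\Omega X;\QQ)$ (see e.g.\ \cite{DGI}). The functor $\RHom_B(-,\QQ)$ carries the triangle $\overline{B}\to B\to\QQ$ to the triangle $U\to\QQ\to I[1]$. It does not annihilate a nonzero summand of $\overline{B}$, because such a summand has a nonzero minimal semifree resolution. Thus (2) implies (3).

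Assume (3). Both summands of $I$ have minimal semifree resolutions, and a quasi-isomorphism between minimal semifree modules is an isomorphism. Hence $I$ is a direct sum of two nonzero dg submodules. Let $e$ be one of the two projections. By the graded Nakayama lemma, $e$ induces an idempotent other than $0$ and $1$ on $I/I^2$. By Proposition~\ref{lie}, $(\LL(V),d)$ is a free product of two nonzero minimal dg Lie algebras. This gives (1).
\QED

\begin{Remark}
The analogous criterion fails at a prime. The algebra $C^*(\Sigma\mathbf{CP}^2;\mathbf{F}_2)$ is formal with trivial products, because its reduced cohomology lies in odd degrees. So its augmentation ideal decomposes. But $\Sigma\mathbf{CP}^2$ is indecomposable at $2$, as $Sq^2$ shows.
\end{Remark}

\appendix

\section{}
\label{app}

We keep the notation of Section~\ref{RS}, write $\LL=\LL(V)$, and identify $\LL/[\LL,\LL]$ with $I/I^2$.

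\begin{Proposition}
\label{lie}
Let $e_1$ be an idempotent endomorphism of the dg $U$-module $I$, and put $e_2=1-e_1$. There are graded subspaces $W_1,W_2\subset\LL$ such that $W_i$ maps isomorphically onto $e_i(I/I^2)$ and $d(W_i)\subset\LL(W_i)$.
\end{Proposition}

\begin{Construction}
Call a pair $(W_1,W_2)$ of graded subspaces of $\LL$ a {\it frame} if $W_i$ maps isomorphically onto $e_i(I/I^2)$. Then $\LL$ is free on $W_1\oplus W_2$. Put $\LL_i=\LL(W_i)$, and let $K_i\subset\LL$ be the ideal generated by $W_{3-i}$, so that $\LL=\LL_i\oplus K_i$.

By the Poincar\'e--Birkhoff--Witt theorem, $U/UW_i\cong U(K_i)$. Under this isomorphism, left multiplication by $\LL_i$ becomes the adjoint action. The symmetrization isomorphism $\operatorname{Sym}(K_i)\cong U(K_i)$ gives a projection $U(K_i)\to K_i$ which commutes with all derivations of $K_i$. Let
\[
r_i:I\longrightarrow U/UW_i\cong U(K_i)\longrightarrow K_i
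\]
be the composite. We have the following properties.
\begin{enumerate}
\item[(a)] $r_i(I^n)\subset I^n$ and $r_i(UW_i)=0$. On $\LL$, the map $r_i$ is the projection onto $K_i$ along $\LL_i$.
\item[(b)] $r_i(xu)=[x,r_i(u)]$ for $x\in\LL_i$ and $u\in I$.
\item[(c)] $r_i$ commutes with every derivation of $\LL$ which preserves $\LL_1$ and $\LL_2$.
\item[(d)] $e_iw-w\in I^2$ for $w\in W_i$, and $r_ie_i(I^n)\subset I^{n+1}$.
\end{enumerate}
For the last inclusion, note that $I^n=I^{n-1}W_1\oplus I^{n-1}W_2$ and that $e_i$ is $U$-linear. Hence $e_i(I^n)\subset UW_i+I^{n+1}$.
\end{Construction}

\begin{Lemma}
\label{gauge}
There is a frame such that $r_ie_i(W_i)=0$ for $i=1,2$.
\end{Lemma}

\Proof
Suppose that $r_ie_i(W_i)\subset I^n$ for $i=1,2$, where $n\ge2$. By (d) this holds for $n=2$ and any frame. For $w\in W_i$ put $\theta w=r_ie_iw\in K_i\cap I^n$. Let $\alpha$ be the automorphism of the graded Lie algebra $\LL$ given by $w\mapsto w+\theta w$, extended to $U$. The projections attached to the frame $(\alpha W_1,\alpha W_2)$ are $\alpha r_i\alpha^{-1}$.

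Modulo $I^{n+1}$, the map $\alpha^{-1}$ is the identity on $I^2$ and sends $w$ to $w-\theta w$. Hence, for $w\in W_i$,
\[
\alpha^{-1}e_i\alpha w\equiv e_iw-\theta w+e_i\theta w \pmod{I^{n+1}}.
\]
By (a) and (d), $r_i$ sends the right-hand side to $\theta w-\theta w=0$ modulo $I^{n+1}$. So the new frame satisfies our hypothesis with $n+1$ in place of $n$. Since $I^n$ lies in degrees $\ge n$, the process ends after finitely many steps.
\QED

{\it Proof of Proposition~\ref{lie}.}
Choose a frame as in Lemma~\ref{gauge}. By (b), $r_ie_i$ vanishes on $U(\LL_i)W_i$, and in particular on $\LL_i$. Write $d=d'+d''$, where $d'$ and $d''$ are the derivations with $d'(W_i)\subset\LL_i$ and $d''(W_i)\subset K_i$.

Suppose that $d''(W_1\oplus W_2)\subset I^n$. By minimality this holds for $n=2$. Let $w\in W_i$. By (d),
\[
r_ie_i(dw)=r_ie_i(d''w)\in I^{n+1}.
\]
On the other hand, $r_id'(e_iw)=d'(r_ie_iw)=0$ by (c). Also $d''(e_iw-w)\in I^{n+1}$, because $e_iw-w\in I^2$. Using (a), we get
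\[
r_id(e_iw)\equiv r_i(d''w)=d''w \pmod{I^{n+1}}.
\]
Since $e_i$ commutes with $d$, it follows that $d''w\in I^{n+1}$. By induction $d''=0$, that is, $d(W_i)\subset\LL_i$.
\QED

\end{document}
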